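# The Kodaira dimension of pointed universal Jacobians, and of $\overline M_{g,n}$ for $g\le 11$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kodaira dimension of the universal Jacobian over $M_{g,n}$ for all $g\ge2$ and $n\ge1$, using Melo's tower of compactified Picard stacks. We also prove that $\overline M_{7,14}$ is of general type and that $\overline M_{8,13}$, $\overline M_{9,11}$ and $\overline M_{9,12}$ are uniruled. This completes the Kodaira classification of $\overline M_{g,n}$ for $g\le11$.

## 1. Introduction

We work over $\mathbb C$. Let $J_{g,n}$ be the moduli space of smooth $n$-pointed curves of genus $g\ge2$ with a line bundle of degree $g$. For $n\ge1$ the choice of degree is immaterial, since one can twist by a marked point.

**Previous results.** Farkas and Verra [FV1] proved that $\kappa(J_{g,0})$ equals $-\infty$, $0$, $19$, $3g-3$ for $g\le9$, $g=10$, $g=11$, $g\ge12$ respectively. This was extended to all degrees in [BFV, CKV]. For $n\ge1$, I know only of results that follow from those for pointed curves: $\kappa(J_{g,n})=3g-3+n$ if $\overline M_{g,n}$ is of general type, and $J_{g,n}$ is uniruled if $\overline M_{g,n+g}$ is.

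The classification of $\overline M_{g,n}$ for $g\le11$ is due to Logan [Log], Casnati–Fontanari, Farkas, Farkas–Popa [FP], Farkas–Verra [FV1], Barros–Mullane [BM] and others; see the table in [KT]. Genus 3 was recently completed by de Preter [dP]. To my knowledge, four cases remained open: $(8,13)$, $(9,11)$, $(9,12)$, and $(7,14)$, where $\kappa\ge2$ was known [FV1].

**New results.** Put $n_0=0$ for $g\ge10$, and otherwise define:

| $g$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $n_0$ | 12 | 12 | 12 | 10 | 10 | 7 | 6 | 4 |
| $\kappa_0$ | 9 | 16 | 18 | 16 | 20 | 0 | 13 | 3 |

**Theorem A.** *Let $g\ge2$ and $n\ge1$. Then $J_{g,n}$ is uniruled if $n<n_0$, has Kodaira dimension $\kappa_0$ if $n=n_0$, and has Kodaira dimension $3g-3+n$ if $n>n_0$.*

**Theorem B.** *The space $\overline M_{7,14}$ is of general type. The spaces $\overline M_{8,13}$, $\overline M_{9,11}$ and $\overline M_{9,12}$ are uniruled.*

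Together with the known cases, this gives a uniform answer.

**Corollary.** *For $2\le g\le11$, the space $\overline M_{g,n}$ is uniruled if and only if $n<g+n_0$. Otherwise it is of general type, except for $(g,n)=(2,14),(10,10),(11,11)$, whose Kodaira dimensions were already known.*

**Method.** Melo [Me], following Knudsen, showed that the compactified Picard stack with $n+1$ markings is the universal curve over the one with $n$ markings. We use this tower to carry regular pluricanonical forms upward, which reduces Theorem A to the single value $n=n_0$. The case $(7,14)$ of Theorem B is deduced from $J_{7,7}$. The other cases need separate arguments on Mukai's models.

## 2. The tower

On $\overline{\mathcal M}_{g,n}$ we use the standard classes $\lambda,\psi_i,\delta_{h,S}$ and the total boundary $\delta$. Let $\delta^\circ$ and $\delta_1$ be the pullbacks of $\delta$ and $\delta_1$ from $\overline{\mathcal M}_g$. Let $\omega_i$ be the pullback of $\psi$ under the $i$-th map to $\overline{\mathcal M}_{g,1}$. Put
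$$D_n=K_{\overline{\mathcal M}_{g,n}}+\lambda=14\lambda+\sum\psi_i-2\delta=14\lambda-2\delta^\circ+\sum\omega_i+\sum_S(|S|-2)\delta_{0,S}.\tag{1}$$
For a divisor $D$, let $F(D)$ be the field of ratios of sections of multiples of $D$. Its transcendence degree is $\kappa(D)$ when $\kappa(D)\ge0$. Write $F(J_{g,n})$ for this field when $D$ is the canonical divisor of a smooth projective model of $J_{g,n}$.

Let $\mathcal P_n$ be Melo's stack of balanced degree $g$ line bundles on $n$-pointed quasistable curves, rigidified by $\mathbb G_m$. It is a smooth proper Deligne–Mumford stack birational to $J_{g,n}$. It has a representable map $\Psi:\mathcal P_n\to\overline{\mathcal M}_{g,n}$ with connected fibres. We use two facts.

* The map $\Phi:\mathcal P_{n+1}\to\mathcal P_n$ is the universal quasistable curve [Me]. Contracting its exceptional components gives the pullback of $\pi:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$. Hence $\omega_\Phi=\Psi^*\omega_\pi$.
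* The stack $\mathcal P_0$ is smooth over the stack of nodal curves. Hence $\mathcal P_0\to\overline{\mathcal M}_g$ is locally a product of a smooth map and maps $(x,y)\mapsto xy$, one for each exceptional component.

Melo assumes $g\ge3$. For $g=2$, take $\mathcal P_0$ from [KP] and iterate the same construction, Knudsen's stabilization of the universal curve. Each stage is again smooth over the stack of pointed nodal curves, so these facts persist.

Outside codimension two, $\mathcal P_0$ parametrizes line bundles on stable curves, and there its relative cotangent bundle is the Hodge bundle. So $K_{\mathcal P_0}=\Psi^*D_0$. Since $D_{n+1}=\pi^*D_n+\omega_\pi$, induction gives
$$K_{\mathcal P_n}=\Psi^*D_n.\tag{2}$$

Call an $m$-canonical form *logarithmic* at a divisorial valuation if it has a pole of order at most $m$ there, and *regular* if it has no pole. Being logarithmic is unaffected by finite field extensions.

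**Lemma 2.1.** *Let $f:\mathcal X\to\mathcal Y$ be $\Phi$, or $\mathcal P_0\to\overline{\mathcal M}_g$ with $g\ge4$. Let $v$ be a divisorial valuation on $\mathcal X$ and $t$ a section of $\omega_f^m$ near its centre. If an $m$-canonical form $s$ on $\mathcal Y$ is regular at the restriction of $v$, then $f^*s\cdot t$ is regular at $v$.*

*Proof.* If the restriction is trivial, use that the generic fibre is smooth. Otherwise the restriction is a multiple of a divisorial valuation with uniformizer $u$, and $s=u^ms_0$ with $s_0$ logarithmic.

After a finite extension, this valuation is a smooth divisor $E$ on a smooth variety $T$ mapping to $\mathcal Y$. Near the general point of $E$, the pair $(\mathcal X_T,\mathcal X_E)$ is toroidal with $\mathcal X_E$ reduced, so it is log canonical. As $s_0t$ is a section of $m(K_{\mathcal X_T}+\mathcal X_E)$, it is logarithmic at $v$. Thus $st$ has order at least $mv(u)-m\ge0$. ∎

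**Lemma 2.2.** *For $g\ge4$ and $m$ divisible, local sections of $m(K_{\overline{\mathcal M}_g}-3\delta_1)$ are regular at all valuations centred in their domain.*

*Proof.* Lift the valuation $v$ to a deformation space. If its inertia group is trivial there is nothing to prove. Otherwise the standard generator of that group acts on suitable coordinates $z_j$ by $e^{2\pi ia_j}$, where $0\le a_j<1$ and $v(z_j)\ge a_j$. So $(\bigwedge dz_j)^m$ has order at least $m(\sum a_j-1)$.

By [HM, Theorem 2], $\sum a_j\ge1$ unless the generator is an automorphism of an elliptic tail. In the exceptional cases the nonzero $a_j$ are $(\frac12)$, $(\frac14,\frac12)$ or $(\frac16,\frac13)$, and $z_1=0$ is a branch of $\Delta_1$. Then $3a_1+\sum a_j\ge1$. ∎

**Proposition 2.3.**

(a) *We have $F(J_{g,n})\subset F(D_n)$. If $J_{g,n}$ is not uniruled, then $D_n$ is pseudoeffective.*

(b) *Every section of $D_n$ itself gives a regular canonical form on $J_{g,n}$.*

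(c) *Let $g\ge4$, and suppose $D_n\sim_{\mathbb Q}E\ge0$, where $E$ has coefficient $>3$ along every $\Delta_{1,S}$. Then $\kappa(J_{g,n})\ge0$, and $F(J_{g,n})$ contains every rational function with poles in $\operatorname{Supp}E$.*

*Proof.* Regular forms pull back to regular forms on the smooth stack $\mathcal P_n$. So (a) follows from (2) and [BDPP]. Part (b) holds because top forms extend over resolutions of quotient singularities.

For (c), Lemmas 2.1 and 2.2 show, step by step up the tower, that all sections of $m(D_n-3\delta_1)$ are regular. The divisor $E-3\delta_1$ is effective and has the same support as $E$. ∎

**Proposition 2.4.**

(a) *If $\kappa(J_{g,n})\ge0$, then $\kappa(J_{g,n+1})=3g-2+n$.*

(b) *If $D_n$ is pseudoeffective, then $D_{n+1}$ is big.*

*Proof.* The class $\omega_\pi-\omega_{n+1}$ is effective, and $\psi$ is big on $\overline M_{g,1}$. The map $\overline M_{g,n+1}\to(\overline M_{g,1})^{n+1}$ is generically finite onto its image.

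(a) By Lemma 2.1, a regular $m$-canonical form on $J_{g,n}$ times a section of $m\omega_{n+1}$ is regular on $J_{g,n+1}$. So $F(J_{g,n+1})$ contains the last copy of $\mathbb C(M_{g,1})$. By symmetry it contains all $n+1$ copies, which gives the lower bound. The upper bound is Proposition 2.3(a).

(b) Sum $D_{n+1}=\pi^*D_n+\omega_\pi$ over the choice of forgotten point. This writes $(n+1)D_{n+1}$ as the big class $\sum\omega_i$ plus a pseudoeffective class. ∎

## 3. Upper bounds at $n=n_0$

For $3\le g\le9$, the general curve is a linear section $V\cap\mathbb P(\Lambda)$ of the variety $V\subset\mathbb P(W)$ below, uniquely up to the group $G$. This is classical for $g\le6$. For $g\ge7$ it is due to Mukai [Mu].

| $g$ | $V$ | $G$ | $\ell=\dim\Lambda$ | $\lambda\cdot B$ | $\delta\cdot B$ | $D_n\cdot B$ |
|---|---|---|---|---|---|---|
| 3 | $\mathbb P^2$, $\mathcal O(4)$ | $PGL_3$ | 14 | 3 | 27 | $n-12$ |
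| 4 | $\mathbb P^1\times\mathbb P^1$, $\mathcal O(3,3)$ | $\operatorname{Aut}V$ | 15 | 4 | 34 | $n-12$ |
| 5 | $\mathbb P^4$, $\mathcal O(2)$ | $PGL_5$ | 12 | 5 | 40 | $n-10$ |
| 6 | quintic del Pezzo, $-2K$ | $S_5$ | 15 | 6 | 47 | $n-10$ |
| 7 | $OG(5,10)$ | $Spin_{10}$ | 7 | 8 | 60 | $n-8$ |
| 8 | $G(2,6)$ | $SL_6$ | 8 | 9 | 66 | $n-6$ |
| 9 | $LG(3,6)$ | $Sp_6$ | 9 | 10 | 72 | $n-4$ |

Let $n<\ell$ and let $x_1,\dots,x_n\in V$ be general. Here $B\subset\overline{\mathcal M}_{g,n}$ comes from a general line in the Grassmannian of spaces $\Lambda$ containing the $x_i$.

Tuples consisting of a flag $\Lambda_{\ell-1}\subset\Lambda_{\ell+1}$ and $n$ independent points of $V\cap\mathbb P(\Lambda_{\ell-1})$ form an irreducible variety dominating the flag variety. So $B$ is a Lefschetz pencil of irreducible curves on the surface $\Sigma=V\cap\mathbb P(\Lambda_{\ell+1})$, marked by base points. The table follows from
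$$\psi_i\cdot B=1,\qquad \lambda\cdot B=\chi(\mathcal O_\Sigma)+g-1,\qquad \delta\cdot B=e(\Sigma)+C^2+4g-4 .$$

**Proposition 3.1.** *For $2\le g\le9$ we have $\kappa(D_{n_0})\le\kappa_0$.*

*Proof.* Let $f\in F(D_{n_0})$.

*Case $g\ne2,7$.* Since $D_{n_0}\cdot B=0$, the function $f$ is constant on general lines in the Grassmannian of spaces $\Lambda$ through the $x_i$. It is therefore constant on that Grassmannian, so $f\in\mathbb C(V^{n_0})^G$. This field has transcendence degree $n_0\dim V-\dim G=\kappa_0$. (For $g=8,9$, see the normal forms in §4.3.)

*Case $g=7$.* Take $B\subset\overline{\mathcal M}_{7,6}$. Then $\widetilde\Sigma=\pi^{-1}(B)$ is a blown-up K3 surface. Since $D_6\cdot B=-2$, we get $D_7|_{\widetilde\Sigma}=K_{\widetilde\Sigma}$, so $f$ is constant on $\widetilde\Sigma$.

View $f$ as a function on $V^7$, which dominates $M_{7,7}$. General points $x_1,\dots,x_7,x_7'$ lie on such a surface $\Sigma$, so $f$ is independent of $x_7$. By symmetry $f$ is constant.

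*Case $g=2$.* Fix general $a_1,\dots,a_{12}\in\mathbb C$. Consider the points $[y_i]\in\mathbb P^{11}$ such that $y_i^2=p(a_i)$ for some sextic $p$. They form a finite cover of the space $\mathbb P^6$ of sextics. On its normalization, outside codimension two, the curves $y^2=p(x)$ with markings $(a_i,y_i)$ are stable and irreducible.

Put $N=\mathcal O_{\mathbb P^{11}}(1)$. The relative dualizing sheaf is the pullback of $\mathcal O_{\mathbb P^1}(1)\boxtimes N$. Hence $\psi_i=N$, $\lambda=2N$ and $\delta=10\lambda=20N$, so $D_{12}=0$ there. Thus $f$ is constant on the components of the general fibre of $M_{2,12}\dashrightarrow M_{0,12}$, and $\kappa(D_{12})\le9$. ∎

## 4. Lower bounds at $n=n_0$

### 4.1. Genus 2, 3, 4, 5 and 7

For a set $I$ of $g$ markings, the determinant of the evaluation of holomorphic forms at the points $x_i$, $i\in I$, is a nonzero section $[I]$ of $\sum_I\omega_i-\lambda$. Its vanishing defines Logan's divisor [Log].

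For $g\le7$, the class $(14+n_0/g)\lambda-2\delta$ on $\overline{\mathcal M}_g$ is represented by an effective $\mathbb Q$-divisor $\beta_g$. For $g=2$ this follows from $10\lambda=\delta_0+2\delta_1$. For $g=3,\dots,7$, use the following effective classes of Brill–Noether and Petri divisors [HM, EH1]:

* $g=3$: $9\lambda-\delta_0-3\delta_1$;
* $g=4$: $34\lambda-4\delta_0-14\delta_1-18\delta_2$;
* $g=5$: $8\lambda-\delta_0-4\delta_1-6\delta_2$;
* $g=6$: $94\lambda-12\delta_0-50\delta_1-78\delta_2-88\delta_3$;
* $g=7$: $15\lambda-2\delta_0-9\delta_1-15\delta_2-18\delta_3$ (up to a multiple).

For $g=2,3$ the divisor $\beta_g$ is integral. For $g\ge4$ it contains every $\Delta_i$, $i\ge1$, with coefficient at least $5$. By (1),
$$D_{n_0}\sim_{\mathbb Q}\beta_g+\Big(\sum\omega_i-\frac{n_0}g\lambda\Big)+\sum(|S|-2)\delta_{0,S}.\tag{3}$$

Suppose $g\mid n_0$. Each partition of the markings into sets $I_1,I_2,\dots$ of size $g$ gives a section $\prod[I_j]$ of the middle term. By Proposition 2.3, using (b) for $g\le3$ and (c) for $g\ge4$, we have $\kappa(J_{g,n_0})\ge0$, and the ratios of these products lie in $F(J_{g,n_0})$. This settles $g=7$.

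By the Rado–Horn theorem [Ho], a semistable configuration of $kg$ points in $\mathbb P^{g-1}$ can be partitioned into $k$ bases. Therefore:

> (∗) The products $\prod[I_j]$ define a finite morphism on $(\mathbb P^{g-1})^{kg}/\!/SL_g$.

So $\kappa(J_{g,n_0})$ is at least the dimension of the image of $M_{g,n_0}$ in this quotient. For $g=2,3,5$ the configuration is general, which gives $9,16,16$. For $g=4$ it consists of twelve general points on a smooth quadric. These determine the quadric, which gives $24-6=18$.

### 4.2. Genus 6

Let $U\subset|-2K_V|$ be the locus of curves with at most one node. Its complement has codimension at least two. Such a curve is a quadric section of $V\subset\mathbb P^5$. It determines $V$, because its linear syzygies involve exactly the five quadrics of $V$. So $U/S_5$ is an open subset of $\overline M_6$ with only constant regular functions (compare [Mü]).

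The prime divisors outside $U/S_5$ are therefore linearly independent. They have degree zero on $B$, and $\overline M_6$ has Picard number five, so there are at most four of them. The Petri divisor and $\Delta_1,\Delta_2,\Delta_3$ have degree zero on $B$, so they are these four.

In (3), represent the middle term by the average of all $\operatorname{div}[I]$. We obtain an effective divisor $E$ containing the Petri divisor, all $\operatorname{div}[I]$ and all $\Delta_{h,S}$. Hence every $S_5$-invariant regular function on the affine variety $V^{10}\setminus\{\prod_I[I]=0\}$ has its poles in $\operatorname{Supp}E$. Proposition 2.3(c) gives $\kappa(J_{6,10})\ge20$.

### 4.3. Genus 8 and 9

Put $(k,\nu)=(2,3)$ for $g=8$ and $(k,\nu)=(3,2)$ for $g=9$. Then $n_0=2\nu$, and points of $V$ are $k$-dimensional subspaces of $\mathbb C^6$. Let $c$ be the determinant on $V^\nu$ that vanishes when the $\nu$ subspaces fail to span. Its divisor is irreducible, and its complement is a single $G$-orbit.

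**Step 1: an effective divisor.** The K3 divisor on $\overline{\mathcal M}_{10}$ has class $7\lambda-\delta_0-\sum b_i\delta_i$ with all $b_i\ge5$ [FP]. Adding boundary components gives an effective divisor $\mathcal K\sim7\lambda-\delta$ that does not contain $\Delta_0$ and contains each $\Delta_i$, $i\geq 1$, at least four times.

Define $\xi:\overline{\mathcal M}_{g,\nu}\to\overline{\mathcal M}_{10}$ by gluing the two points if $g=9$, and by attaching a $\mathbb P^1$ at the three points if $g=8$. (Pulling back divisors by gluing is a device of Logan.) Then
$$\xi^*\mathcal K\sim7\lambda+\sum\psi_i-\delta=7\lambda-\delta^\circ+\sum\omega_i+\sum(|S|-1)\delta_{0,S}.$$

Assume for now that the image of $\xi$ is not contained in $\mathcal K$. This is clear for $g=9$. We have $\xi^*\mathcal K\cdot B=g+\nu-11=0$. Pull $\xi^*\mathcal K$ back to the Grassmann bundle of tuples $(\Lambda,x_1,\dots,x_\nu)$ with independent $x_i$, wherever $\Lambda$ cuts out a stable curve. The pullback misses general lines in the fibres over $V^\nu$, and it is $G$-invariant. So it is a multiple of $\operatorname{div}c$.

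Now restrict to $C^\nu$ for a general curve $C$, and let $K_i$ be the canonical class of the $i$-th factor. The divisor $\xi^*\mathcal K$ has class $\sum K_i+\sum\Delta_{ij}$, while $\operatorname{div}c$ has class $\sum K_i$. The $K_i$ and the diagonals $\Delta_{ij}$ are numerically independent, so the restriction equals $\operatorname{div}c+\sum\Delta_{ij}$. Since $c$ vanishes on the diagonals, $\xi^*\mathcal K$ contains each $\Delta_{0,\{i,j\}}$ at least twice.

To justify the assumption for $g=8$, take a general one-nodal section of $LG(3,6)$, with node $p$, and a general point $x$ on it. Its span is generated by a tangent line at $p$ and general points of $LG(3,6)$, so $c(p,x)\ne0$. By the case $g=9$, stabilizing this two-pointed curve and gluing gives a curve outside $\mathcal K$. That curve is a genus 8 curve joined to a $\mathbb P^1$ at three points, as required.

Finally, $\xi$ maps each $\Delta_{h,\{1,\dots,\nu\}}$ with $h<g$ into some $\Delta_i$, $i\ge1$. So these divisors have coefficient at least four in $\xi^*\mathcal K$. Thus
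$$A=\xi^*\mathcal K-\sum(|S|-1)\Delta_{0,S}\ \sim\ 7\lambda-\delta^\circ+\sum\omega_i$$
is effective and has the same support as $\xi^*\mathcal K$.

**Step 2: the divisor $E$.** For $|I|=\nu$, let $A_I$ and $c_I$ be the pullbacks to $\overline{\mathcal M}_{g,2\nu}$. Let $E$ be the average of the divisors $A_I+A_{I^c}$, plus $\sum(|S|-2)\Delta_{0,S}$. Then $E\sim_{\mathbb Q}D_{2\nu}$ by (1). Its support contains all $\{c_I=0\}$ and all $\Delta_{0,S}$. It also contains every other $\Delta_{h,S}$, because one side of the node carries at least $\nu$ markings.

The coefficient of $E$ along $\Delta_{1,S}$ is at least four. If $|S|\ge5$, this is because $I$ or $I^c$ lies in $S$. If $|S|\le4$, use pencils of plane cubics, with base points serving as the node and the markings in $S$. They cover $\Delta_{1,S}$, have degree $-1$ on it, and have degree $|S|-8$ on $D_{2\nu}$.

**Step 3: invariant functions.** Suppose all $c_I\ne0$. The first $\nu$ subspaces split $\mathbb C^6$, and the next one identifies the summands. The remaining subspaces give $(\nu-1)^2$ matrices of size $k$, defined up to simultaneous conjugation.

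For $g=8$ we get four arbitrary $2\times2$ matrices, with 13 moduli. For $g=9$ we get the ratio of two ternary quadratic forms, with 3 moduli. In both cases, traces of words in these matrices generate a field of transcendence degree $\kappa_0$. By Proposition 2.3(c), it remains to show that these traces have no poles outside $\operatorname{Supp}E$.

A prime divisor that dominates $\overline M_g$ and is not in $\operatorname{Supp}E$ is not a pole, since no $c_I$ vanishes on it. The divisor of irreducible nodal curves is not a pole, since its general member is a linear section of $V$ [FV2, §3]. There remains the preimage of a prime divisor of $M_g$. Let $C$ be a general curve in that divisor.

On a general curve, the map to $V$ is given by six sections of a stable bundle of rank $k$ and degree $2g-2$ [Mu]. By semistable reduction [La], these specialize to a semistable bundle $\mathcal E$ on $C$ and a six-dimensional subspace $U\subset H^0(\mathcal E)$. The traces are regular along our divisor provided that
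$$U(-x_1-\dots-x_\nu)=0\quad\text{for general }x_i\in C.\tag{4}$$
By [EH2], $C$ has no linear series with Brill–Noether number $\le-2$.

*Proof of (4) for $g=8$.* Line subbundles have degree at most 7, and hence at most three sections. So $U$ and $U(-x_1)$ generically generate $\mathcal E$, and $\dim U(-x_1-x_2)=2$. If (4) fails, this pencil lies in a line subbundle $L$. As $C$ has no $g^1_4$, we get $\deg L=7$. So $L$ is one of the finitely many Jordan–Hölder factors of $\mathcal E$. But $h^0(L)\le3$ gives $h^0(L(-x_1-x_2))\le1$ for general points, a contradiction.

*Proof of (4) for $g=9$.* The curve has no $g^1_4$ and no $g^2_7$, hence no $g^2_6$ or $g^4_{10}$. It has finitely many $g^1_5$, because the space of degree five covers of $\mathbb P^1$ has dimension 23. Subbundles of rank one and two have degree at most 5 and 10 respectively.

Choose a three-dimensional $M\subset U(-x)$ for general $x$. If $M$ generically generates $\mathcal E$, then (4) holds. Suppose it does not. No pencil in $M$ lies in a line subbundle, since that would give a $g^1_4$. So $M$ spans a rank two subbundle $\mathcal F$, and $\wedge^2M$ injects into $H^0(\det\mathcal F(-2x))$. This forces $\deg\mathcal F=10$.

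Then $h^0(\mathcal E/\mathcal F)\le2$, so $h^0(\mathcal F)\ge4$. Since $h^0(\det\mathcal F)\le4$, the kernel of $\wedge^2H^0(\mathcal F)\to H^0(\det\mathcal F)$ contains a nonzero decomposable vector. So $\mathcal F$ has a line subbundle with two sections, and $\mathcal F$ is an extension of a $g^1_5$ by a $g^1_5$. Thus $\det\mathcal F$ lies in a finite set independent of $x$. For general $x$ this gives $h^0(\det\mathcal F(-2x))\le2$, a contradiction. ∎

## 5. Proof of Theorem A, and the case $(7,14)$

**Proof of Theorem A.** For $g\le9$, Sections 3 and 4 give $\kappa(J_{g,n_0})=\kappa(D_{n_0})=\kappa_0$. For $g\ge10$, we have $\kappa(J_{g,0})\ge0$ by [FV1]. Proposition 2.4(a) then settles every $n>n_0$.

If $J_{g,n}$ were not uniruled for some $n<n_0$, Propositions 2.3(a) and 2.4(b) would make $D_{n_0}$ big. But $\kappa_0<3g-3+n_0$. ∎

We now use the following fact, due to Stevens and contained in the interpolation theorem of Larson and Vogt [LV]: for $g=7,8$, there is a canonical curve of genus $g$ through 13 general points of $\mathbb P^{g-1}$.

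**Proof that $\overline M_{7,14}$ is of general type.** By §4.1, $J_{7,7}$ has a regular pluricanonical form $b\,[1,\dots,7]^m$, where $b$ comes from $\overline{\mathcal M}_7$. For $|I|=7$, consider the generically finite map
$$M_{7,14}\to J_{7,7},\qquad(C,x)\mapsto\Big(C,(x_i)_{i\in I},\mathcal O\big(\textstyle\sum_{j\notin I}x_j\big)\Big).$$
Its Jacobian determinant is $[I^c]$. So all the forms $b\,([I][I^c])^m$ are regular on a smooth model of $\overline M_{7,14}$.

By (∗), it suffices to show that $M_{7,14}\dashrightarrow(\mathbb P^6)^{14}/\!/SL_7$ is generically finite onto its image. The canonical curves through 13 general points form a family of dimension $66-13\cdot5=1$. Only finitely many of them pass through a general point of a general member. ∎

## 6. Uniruledness of $\overline M_{8,13}$ and $\overline M_{9,12}$

We begin with a standard form of subadjunction.

**Lemma 6.1.** *Let $A$ be smooth. Let $Y$ be a component of the zero locus of a section of a vector bundle $\mathcal E$, along which the section is generically transverse. On the normalization $\widetilde Y$, the residue is a rational section of $K_{\widetilde Y}-(K_A+\det\mathcal E)$ with no zeros in codimension one.*

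*Proof.* Work locally. Adding general elements of $I_Y^2$ to the equations does not change the residue, and it makes the zero scheme a complete intersection $Y'$. The residue generates $\omega_{Y'}$. The trace map embeds the pushforward of $\omega_{\widetilde Y}$ in $\omega_{Y'}$. So every regular top form on $\widetilde Y$ is a regular function times the residue. ∎

**Setup.** Let $(g,n)=(8,13)$ or $(9,12)$. Let $\widehat V\subset W$ be the cone over $V$, and put $\widehat G=G\times\mathbb G_m$. Let $\mathcal Z$ parametrize pairs $(\phi,p)$, where:

* $\phi:\mathbb C^g\to W$ is injective, and its image cuts out a smooth curve on $V$;
* $p=(p_1,\dots,p_n)$ consists of nonzero vectors with $v_i=\phi(p_i)\in\widehat V$.

The variety $\mathcal Z$ is smooth and irreducible, and it dominates $M_{g,n}$. For fixed general $p$, let $r_i\in\mathbb C^{n-g}$ be the Gale dual vectors, which record the linear relations among the $p_i$. The fibre of $\mathcal Z$ over $p$ is an open subscheme of
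$$Z=\Big\{(v_i)\in\widehat V^n:\ \sum v_i\otimes r_i=0\Big\}.$$
We identify points of $Z$ with the corresponding linear maps $\phi$. The $[p_i]$ contain a projective frame, so Mukai's uniqueness theorem gives:

> (R) Near a general point, two points of this fibre with the same image in $M_{g,n}$ differ by an element of $\widehat G$.

### 6.1. The case $(8,13)$

Here $W=\wedge^2\mathbb C^6$, and a nonzero $v_i$ represents a plane $U_i\subset\mathbb C^6$. By interpolation, $p$ is a general configuration. Let $Y\subset Z$ be the component through a general point of $\mathcal Z$. By generic smoothness, $Z$ is smooth there, of dimension $146-104=42$. Since $42=13\cdot9-75$, the 75 linear equations are generically transverse along $Y$.

We will show that $\overline Y=\operatorname{Proj}\mathbb C[\widetilde Y]^G$ is uniruled. Note that the cubic $\operatorname{Pf}\circ\phi$ is singular at every $p_i$.

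**Step 1. If $\phi\in Z$ is $G$-semistable, then $\operatorname{Pf}\circ\phi\ne0$ and all $v_i\ne0$.**

Suppose $\operatorname{Pf}\circ\phi=0$. Then no three of the planes $U_i$ span $\mathbb C^6$. By Lovász's matching theorem [Lo], there are subspaces $A\subset A_j$ with
$$\dim A+\sum_j\lfloor\tfrac12\dim(A_j/A)\rfloor\le2$$
such that each $U_i$ meets $A$ or lies in some $A_j$. This leaves four cases.

1. All $U_i$ meet a fixed plane.
2. Each $U_i$ contains a fixed line or lies in a fixed four-dimensional space containing that line.
3. All $U_i$ lie in a hyperplane.
4. $\mathbb C^6=A_1\oplus A_2$ with $\dim A_j=3$, and each $U_i$ lies in $A_1$ or $A_2$.

In cases 1–3, the one-parameter subgroups with weights $(2,2,-1,-1,-1,-1)$, $(5,1,1,1,-4,-4)$ and $(1,1,1,1,1,-5)$ respectively send $\phi$ to zero. In case 4, one of the two blocks of $\phi$ kills seven of the $p_i$ and so has rank at most one. This puts us in case 3. Hence $\phi$ is unstable.

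If some $v_i=0$, then $\operatorname{Pf}\circ\phi$ is a cone over a cubic in $\mathbb P^6$ that is singular at 12 general points. By the Alexander–Hirschowitz theorem [AH], these impose $84=h^0(\mathcal O_{\mathbb P^6}(3))$ independent conditions. So $\operatorname{Pf}\circ\phi=0$. This proves Step 1.

**Step 2. A general point of $Y$ is stable and $\dim\overline Y=6$. Outside a subset of $\overline Y$ of dimension at most two, closed orbits have stabilizer of dimension at most one.**

For semistable $\phi$, the cubic $\operatorname{Pf}\circ\phi$ is irreducible. Indeed, suppose it is a hyperplane times a quadric. The hyperplane contains at most seven of the $p_i$, so the quadric is singular at six of them and splits. Each $p_i$ then lies on two of three hyperplanes, which is impossible as $26>21$.

Suppose a nontrivial one-parameter subgroup of $G$, with weight spaces $E_a$, fixes a semistable $\phi$. Then $\phi$ is block diagonal for the spaces $E_a+E_{-a}$. By irreducibility there is only one block. So the weights are $(a,a,a,-a,-a,-a)$.

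By the Hilbert–Mumford criterion, if a semistable point is not stable, all its planes $U_i$ therefore meet a common three-dimensional space. At a general point of $Y$, eight of the planes are general. Each imposes two conditions on the nine-dimensional $G(3,6)$, so no such space exists. Thus the general point is stable, and $\dim\overline Y=42-36=6$.

The stabilizer of a closed semistable orbit is reductive, and by the description of the weights it has rank at most one. If its dimension exceeds one, it contains $SL_2$ acting on $\mathbb C^6=\mathbb C^2\otimes\mathbb C^3$. Then $v_i=a_i^2\in\operatorname{Sym}^2\mathbb C^3$, and $(a_i)$ defines a point of $G(3,13)$.

Let $\rho$ be the dimension of the span of the $a_i^2$. Irreducibility of the cubic gives $\rho\ge4$. The relation space of $p$ is a general point of the 40-dimensional $G(5,13)$. For given $(a_i)$, the compatible relation spaces form a family of dimension $5(8-\rho)$.

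* For $\rho=6$, the compatible pairs have dimension at most $30+10=40$.
* For $\rho=4,5$, the $[a_i]$ lie on a conic, and the pairs have dimension at most $(5+26-9)+20=42$.

So for general $p$ this locus has dimension at most two. This proves Step 2.

**Step 3. The canonical class.** Since $K_V=\mathcal O(-6)$, the variety $\widehat V\setminus0$ has a $G$-invariant volume form of weight 6. The residue $\theta$ on $\widetilde Y$ is therefore $G$-invariant of weight $13\cdot6-75=3$. By Step 1 and Lemma 6.1, it has no zeros in codimension one on the semistable locus.

By Step 1, the coefficients of $\operatorname{Pf}\circ\phi$, which have weight 3, generate an ample line bundle $H$ on $\overline Y$. Contracting $\theta$ with a basis of $\operatorname{Lie}\widehat G$ gives a rational section $\eta$ of $K_{\overline Y}+H$.

Let $P\subset\overline Y$ be a prime divisor, and let $P'$ be a divisor in the semistable locus of $\widetilde Y$ dominating it. The general fibre of $P'\to P$ has dimension 36. By Step 2, the closed orbit over a general point of $P$ has dimension at least 35, and every other orbit over that point has dimension 36. So a general point of $P'$ has finite stabilizer, and contraction is injective on top forms there. If $\eta$ vanished along $P$, then $\theta$ would vanish along $P'$.

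Hence $-K_{\overline Y}$ is the sum of $H$ and an effective divisor. By Miyaoka–Mori [MM], $\overline Y$ is uniruled. By (R), the map $\overline Y\dashrightarrow M_{8,13}$ is generically injective. Its image passes through a general point, so $\overline M_{8,13}$ is uniruled. ∎

### 6.2. The case $(9,12)$

**Lemma 6.2.** *Let $M$ be smooth, projective and not uniruled. Let $\mathcal Y\to T$ be a smooth projective family of $d$-folds, and $\mu:\mathcal Y\to M$ a dominant morphism that is generically finite on the general fibre $Y_t$. Suppose $K_{Y_t}\cdot H^{d-1}\le0$ for a big and nef class $H$. Then $\mu(Y_t)$ is locally constant along a general fibre of $\mu$.*

*Proof.* Let $\mathcal N$ be $\mu^*T_M/T_{Y_t}$ modulo torsion. By [BDPP], $K_M$ is pseudoeffective, so
$$c_1(\mathcal N)\cdot H^{d-1}\le(K_{Y_t}-\mu^*K_M)\cdot H^{d-1}\le0.$$
The map $T_tT\otimes\mathcal O\to\mathcal N$ is generically onto. The induced rational map from $Y_t$ to a Grassmannian is given by sections of $\det\mathcal N$, so it is constant. Thus a vector in $T_tT$ whose normal field vanishes at a general point has zero normal field. This applies to all tangent directions along a general fibre of $\mu$. ∎

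Write $\mathbb C^6=\mathbb Ce\oplus E\oplus\mathbb Ce'$ with $E$ symplectic of dimension four. This gives a grading $W=W_0\oplus W_1\oplus W_2$ with dimensions $5,4,5$. The unipotent radical $N$ of the stabilizer of $\mathbb Ce$ is a Heisenberg group. Its Lie algebra is $E\oplus\mathbb Cz$, where $E$ raises the grading by one and $z$ raises it by two.

Projection to $W_0$ maps $\widehat V$ onto the quadric cone over $LG(2,4)$. Let $q$ be its equation, viewed as a quadric on $W$. The quadrics containing $V$ form an irreducible 21-dimensional representation. They restrict isomorphically to the quadrics containing a curve section $C$ [Mu].

A nonzero point $y$ of the quadric cone represents a Lagrangian plane $P_y\subset E$. The fibre of $\widehat V$ over $y$ is the orbit $Ny$. It is parametrized isomorphically by
$$y+ay+\big(\tfrac12a^2y+s\,zy\big),\qquad s\in\mathbb C,\quad a\text{ in a complement of }P_y.$$

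**Step 1: a slice.** Fix a general $(\phi,p)\in\mathcal Z$, and let $\phi_0$ be the $W_0$-component of $\phi$. Consider the fibre of $(\phi,p)\mapsto(\phi_0,p)$ through this point. It is smooth there, by generic smoothness. On this fibre the projections $y_i$ of the $v_i$ are fixed, and the unknowns are $(a_i,s_i)$ for $i=1,\dots,12$.

Since $P_{y_1}\cap P_{y_2}=0$, there is a unique element of $N$ that makes $a_1=a_2=0$ and $s_1=0$. The resulting slice $\widehat Y\subset\mathbb C^{20}\times\mathbb C^{11}$ is defined by the $W_1$- and $W_2$-components of $\sum v_i\otimes r_i=0$. These are:

* 12 linear equations in $a$;
* 15 equations of the form $\text{quadratic}(a)+\text{linear}(s)=0$.

A subgroup $\mathbb G_m\subset\widehat G$ acts on the slice by $(a,s)\mapsto(ta,t^2s)$. At our point $a\ne0$. Otherwise $\mathbb P(\operatorname{im}\phi)$ would be a hyperplane in $\mathbb P(W_0\oplus W_2)$. That space meets $V$ in the fourfold $\mathbb P^1\times LG(2,4)$, so the section would not be a curve.

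Near our point, the fibres of $\widehat Y\dashrightarrow M_{9,12}$ are finite unions of $\mathbb G_m$-orbits. To see this, use (R) and suppose $(\gamma\phi)_0=\phi_0$ with $\gamma\in\widehat G$. Then $q\circ\gamma$ and $q$ agree on $\operatorname{im}\phi$, so they are equal. Hence $\gamma$ lies in the maximal parabolic subgroup stabilizing $\mathbb Ce$. It acts trivially on $W/(W_1+W_2)$, because $\phi_0$ is onto. The group of such elements has identity component $N\rtimes\mathbb G_m$.

**Step 2: subvarieties with nonpositive canonical degree.** If the linear map $\mathbb C^{11}\to\mathbb C^{15}$ in the variables $s$ has a kernel, then $\widehat Y$ contains a line through our point on which $a$ is constant. By Step 1 this line is not contracted in $M_{9,12}$, and we are done.

Otherwise we can eliminate $s$. Then $\widehat Y$ is the cone over a subscheme of $\mathbb P^m$, $m\ge7$, defined by four quadrics. Let $Y$ be its component through our point. The subscheme is smooth there, of codimension $c\le4$, so $d=\dim Y\ge3$.

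Apply Lemma 6.1 to $c$ of the quadrics with independent differentials. For the hyperplane class $H$, this gives
$$K_{\widetilde Y}\cdot H^{d-1}\le(2c-m-1)H^d\le0.$$
By Step 1, $Y\dashrightarrow M_{9,12}$ is generically finite onto its image.

**Step 3: these subvarieties move.** The varieties $Y$ are birationally the components of the general fibres of $\mathcal Z/(N\rtimes\mathbb G_m)\dashrightarrow\{(\phi_0,p)\}$. Suppose $\overline M_{9,12}$ is not uniruled, and apply Lemma 6.2 to a resolution of this family.

The points $(\gamma\phi,p)$, $\gamma\in G$, all give the same pointed curve. So for $\gamma$ near the identity, the corresponding varieties $Y_\gamma$ all have the same image in $M_{9,12}$.

A general pointed curve in this image has a unique canonical embedding in $\mathbb P^8$ with its markings at the $[p_i]$. Since it comes from $Y_\gamma$, it lies on the quadric $q\circ\gamma\circ\phi$. As $\gamma$ varies, these quadrics span all quadrics containing the original curve $C=\phi^{-1}(V)$, and those cut out $C$. So the image of $Y$ is a single point. This contradicts $\dim Y\ge3$.

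Hence $\overline M_{9,12}$ is uniruled. Its covering rational curves cannot lie in the fibres over $\overline M_{9,11}$, which have genus 9. So $\overline M_{9,11}$ is uniruled too. This completes the proof of Theorem B. ∎
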